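\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ok}{\overline k}
\newcommand{\oK}{\overline K}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nopagebreak\bigskip\noindent\ignorespaces}
\newcommand{\num}[1]{\par\medskip\noindent{\bf #1}\ \ignorespaces}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ \ignorespaces}

\title{Monodromy Filtration and a Rank Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M.~Saito's theorem which reduces Deligne's
monodromy-weight conjecture for a projective semistable scheme to the
nondegeneracy of a pairing on the primitive classes in the images of the
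restriction and Gysin morphisms. The proof compares the ranks of three maps
with those of their transposes, and needs neither the Lefschetz
decomposition nor an induction on the strata. Together with the hard
Lefschetz theorem for the generic fiber, the same count shows that the
condition on the restriction morphism is enough. This proves a conjecture of
Rapoport and Zink with no assumption on hyperplane sections, and shortens the
deduction of Deligne's conjecture from the standard conjectures.
\end{abstract}

\head{Introduction}
Let $X$ be a flat projective scheme of pure relative dimension $n$ over a
henselian discrete valuation ring of mixed characteristic, with fraction
field $K$ and finite residue field $k$. We suppose that $X$ is semistable,
that is, $X$ is regular and its special fiber is a reduced normal crossing
divisor with smooth components. Fix a prime $l$ invertible in $k$.
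M.~Rapoport and T.~Zink [8], following the work of J.~Steenbrink [13] over a
disk, constructed a spectral sequence which computes
$H^w=H^w(X_{\oK},\bQ_l)$ with its weight filtration $W$. The logarithm $N$ of
the monodromy lowers $W$ by $2$, and P.~Deligne [1] predicted that $W$ is the
monodromy filtration centered at $w$:

\num{0.1.~Conjecture.}
The morphism $N^i:\Gr^W_{w+i}H^w\to(\Gr^W_{w-i}H^w)(-i)$ is bijective for
every $w$ and every $i>0$.

\medskip
Known cases include $n\le2$ [8], varieties uniformized by the Drinfeld upper
half space [6], and set-theoretic complete intersections in smooth projective
toric varieties [12]. Over a disk the assertion is deduced from the
positivity of polarizations, either as in [9, 4.2] or by Deligne's argument
with a Laplacian, see [3]. The latter requires a definite form, which is not
available over $\bQ_l$. M.~Saito [10] found a nondegeneracy condition which
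can take its place.

To state it, write $Y^{(i)}$ for the disjoint union of the $i$-fold
intersections of components of the special fiber. The cohomology groups of
the $Y^{(i)}_{\ok}$ are related by the \v Cech restriction morphisms $\rho$
and the Gysin morphisms $\gamma$. Let $L$ be the class of an ample line
bundle on $X$. If $e=\dim Y^{(i)}$ and $j\ge0$, a class in
$H^{e-j}(Y^{(i)}_{\ok},\bQ_l)$ is \emph{primitive} when it is killed by
$L^{j+1}$. The \emph{canonical pairing} on this group is
$\langle x,L^jy\rangle$, where $\langle\ ,\ \rangle$ is the Poincar\'e
pairing. All the conditions below are imposed on every $Y^{(i)}$ and in every
degree. Our first aim is a simple proof of the main theorem of [10]:

\num{0.2.~Theorem}(M.~Saito).
{\it Suppose that the canonical pairing is nondegenerate on the space of
primitive classes in $\Img\rho$, and also on the space of primitive classes
in $\Img\gamma$. Then {\rm(0.1)} holds for $X$.}

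\medskip
The proof in [10], which comes from [9] and is followed in [6, Sect.~5], uses
the Lefschetz decomposition to split each of $\Img\rho$ and $\Img\gamma$ into
two Lefschetz modules with different centers. It then matches these four
modules in pairs, and passes to the $E_2$-term by an inductive criterion. We
keep from it the quotient
\[
(\Img\rho\cap\Ker\gamma)/\Img\rho\gamma
\]
and its relation with the kernel of $N^i$, see [10, 2.2], as well as the idea
of comparing the ranks of $\rho$ and $\gamma$, see [10, 1.3]. Checking only
injectivity and concluding by duality is as in T.~Ito's treatment of
threefolds [5, Sect.~4]. Our point is that $\rho\gamma$ and $\gamma\rho$ are
their own transposes, so that the dimensions $q(j)$ of the graded pieces of
the quotient can be compared directly. For $j\ge0$, the hypothesis on $\rho$
gives $q(-j)\le q(j+2)$, and the hypothesis on $\gamma$ gives
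$q(j)\le q(-j)$. Hence $q=0$. Nothing has to be decomposed, and the hard
Lefschetz theorem is not used.

The second inequality can also be obtained from the generic fiber, and the
hypothesis on $\gamma$ then disappears. In the following statement the
\emph{modified pairing} is the canonical one with its sign changed on certain
Lefschetz components, see (2.4).

\num{0.3.~Theorem.}
{\it Each of the following conditions implies {\rm(0.1)} for $X$.

{\rm(a)} There is no nonzero primitive class in $\Img\rho\cap\Ker\gamma$.

{\rm(b)} The canonical pairing is nondegenerate on the space of primitive
classes in $\Img\rho$.

{\rm(c)} The modified pairing is nondegenerate on $\Img\rho$.}

\medskip
The sufficiency of (c) was conjectured by Rapoport and Zink [8], see
[10, 2.4]. That of (b) and (c) is proved in [10, 0.3] under the additional
assumption that a general hyperplane section of $X_K$ satisfies (0.1). The
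removal of this assumption seems to be new. Since (c) concerns the image of a
single correspondence, it is easily derived from the standard conjectures. We
thus recover [10, 0.4] without the semisimplicity of motives or an induction
on simple submotives:

\num{0.4.~Theorem}(M.~Saito).
{\it Suppose that, for each $i>0$, the standard conjecture of Lefschetz type
is true for $Y^{(i)}$, that of Hodge type is true for
$Y^{(i)}\times_kY^{(i)}$, and numerically trivial cycles on
$Y^{(i)}\times_kY^{(i+1)}$ are homologically trivial. Then {\rm(0.1)} holds
for $X$.}

\medskip
In Sect.~1 we carry out the rank count. In Sect.~2 we recall the weight
spectral sequence and deduce (0.2) and (0.3). In Sect.~3 we recall the
positivity of traces under the standard conjectures and deduce (0.4).

\head{1. Ranks of Transposed Morphisms}
This section is linear algebra over an arbitrary field. It will be applied to
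the restriction and Gysin morphisms between two consecutive strata.

\num{1.1.}
Let $U$, $V$ be finite dimensional $\bZ$-graded vector spaces, each with an
operator $L$ of degree $2$ and with perfect pairings between the parts of
degrees $j$ and $-j$. An element $x$ of degree $-j\le0$ is called
\emph{primitive} if $L^{j+1}x=0$. Let $f:U\to V$ and $g:V\to U$ be linear
maps of degree $1$ which commute with $L$ and satisfy
\[
fgf=0,\quad gfg=0,\quad
\langle fu,v\rangle=\pm\langle u,gv\rangle,\quad
\langle gv,u\rangle=\pm\langle v,fu\rangle,
\]
with signs depending only on the degrees. These assumptions are symmetric in
$f$ and $g$. Set
\begin{align*}
A&=\Img f\cap\Ker g, & B&=\Img fg\subset A, & q(j)&=\dim(A/B)^j,\\
A'&=\Img g\cap\Ker f, & B'&=\Img gf\subset A', & q'(j)&=\dim(A'/B')^j.
\end{align*}
Up to sign, the transpose of $f:U^{j-1}\to V^j$ is $g:V^{-j}\to U^{1-j}$, the
transpose of $fg:V^{j-2}\to V^j$ is $fg:V^{-j}\to V^{2-j}$, and similarly for
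$gf$. A map and its transpose have equal rank, so
\[
\dim(\Img f)^j=\dim(\Img g)^{1-j},\quad
\dim B^j=\dim B^{2-j},\quad
\dim B'^{\,j}=\dim B'^{\,2-j}.
\tag{1.1.1}
\]

\num{1.2.~Lemma.}
{\it Suppose that $A$ contains no nonzero primitive element. Then
\[
q(-j)\le q(j+2)\quad\text{for }j\ge0.
\tag{1.2.1}
\]
If moreover $q(j)\le q(-j)$ for $j>0$, then $A=B$.}

\pf
By hypothesis $L^{j+1}:A^{-j}\to A^{j+2}$ is injective, and
$\dim B^{-j}=\dim B^{j+2}$ by (1.1.1). This gives (1.2.1). Under the second
hypothesis we get, for $j\ge0$,
\[
q(j)\le q(-j)\le q(j+2)\le q(-j-2)\le q(j+4)\le\cdots,
\]
and these terms are eventually zero.

\num{1.3.~Proposition.}
{\it If neither $A$ nor $A'$ contains a nonzero primitive element, then
$A=B$.}

\pf
The map $g:\Img f\to B'$ is surjective with kernel $A$, and $f:\Img g\to B$
is surjective with kernel $A'$. Hence
\begin{align*}
q(j)&=\dim(\Img f)^j-\dim B'^{\,j+1}-\dim B^j,\\
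q'(1-j)&=\dim(\Img g)^{1-j}-\dim B^{2-j}-\dim B'^{\,1-j},
\end{align*}
and $q(j)=q'(1-j)$ for every $j$ by (1.1.1). Applying (1.2.1) to $A'$, we find
\[
q(j)=q'(1-j)\le q'(j+1)=q(-j)\quad\text{for }j>0.
\]
So $A=B$ by (1.2).

\head{2. Weight Spectral Sequence}
We first state what we use about the spectral sequence, for which we refer to
[8, 2.10], [4] and [11, Sect.~2]. The indexing is that of [10], and Tate
twists are trivialized except when we speak of weights.

\num{2.1.}
Set $C_r^j=H^{n-r+j}(Y^{(r+1)}_{\ok},\bQ_l)$ and $C_r=\bigoplus_jC_r^j$ for
$r\ge0$, and $C_{-1}=0$. Since $Y^{(r+1)}$ has dimension $n-r$, the
Poincar\'e pairing between $C_r^j$ and $C_r^{-j}$ is perfect. The morphisms
$\rho:C_r^j\to C_{r+1}^{j+1}$ and $\gamma:C_r^j\to C_{r-1}^{j+1}$ commute
with $L$ and are transposes of each other up to sign. They satisfy
\[
\rho^2=0,\qquad\gamma^2=0,\qquad
\rho\gamma+\gamma\rho=0\ \text{ on }C_r\text{ for }r>0.
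\tag{2.1.1}
\]
For $i\in\bZ$ set
\[
M_i=C_{|i|}\oplus C_{|i|+2}\oplus C_{|i|+4}\oplus\cdots.
\]
Let $\partial_i:M_i\to M_{i-1}$ be $\rho+\gamma$, where for $i<0$ the
component in $C_{|i|-1}$ is omitted. Let
$H_i=\Ker\partial_i/\Img\partial_{i+1}$, with the grading given by $j$.

The weight spectral sequence has $E_1^{-i,n+j+i}=M_i^j$, and its differential
is $\partial$. The term $E_1^{a,b}$ is pure of weight $b$ by [2]. So the
sequence degenerates at $E_2$, the filtration $W$ is given by the weights of
a lift of Frobenius, and
\[
H_i^j=\Gr^W_{n+j+i}H^{n+j}(X_{\oK},\bQ_l).
\tag{2.1.2}
\]
For $i>0$ the morphism $N^i:H_i\to H_{-i}$ is induced, up to sign, by the
identity $M_i=M_{-i}$. We denote its kernel by $G_i$. Poincar\'e duality on
$X_{\oK}$ pairs weight $n+j+i$ in $H^{n+j}$ with weight $n-j-i$ in $H^{n-j}$.
Thus $\dim H_i^j=\dim H_{-i}^{-j}$, and summing over $j$ we see that
\[
N^i:H_i\to H_{-i}\ \text{ is bijective if and only if }\ G_i=0.
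\tag{2.1.3}
\]

For $i>0$, the relations (2.1.1) give $\rho\gamma\rho=0$ on $C_{i-1}$ and
$\gamma\rho\gamma=0$ on $C_i$. So (1.1) applies to
$(U,V,f,g)=(C_{i-1},C_i,\rho,\gamma)$. We write $A_i$, $B_i$, $A_i'$, $q_i$
for the objects defined there.

\num{2.2.~Lemma.}
{\it For $i>0$, the inclusion $A_i\subset M_i$ induces a graded surjection
$A_i/B_i\to G_i$.}

\pf
We have $M_{1-i}=C_{i-1}\oplus M_{i+1}$, and the definition of $\partial$
gives
\[
\Img\partial_{1-i}=\rho C_{i-1}+\Img\partial_{i+1}
\quad\text{in }M_{-i}=M_i.
\tag{2.2.1}
\]
So $G_i$ consists of the classes of the elements of
$\rho C_{i-1}\cap\Ker\partial_i$. This intersection is $A_i$, because
$\rho^2=0$. The elements of $B_i$ have class zero, because
$\rho\gamma c=-\gamma\rho c=-\partial_{i+1}(\rho c)$ for $c\in C_i$.

\num{2.3.~Proof of (0.2).}
Let $i>0$, and let $x\in A_i^{-j}$ be primitive. As $\gamma x=0$, we have
\[
\langle\rho c,L^jx\rangle=\pm\langle c,L^j\gamma x\rangle=0
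\quad\text{for every }c\in C_{i-1}^{-j-1}.
\tag{2.3.1}
\]
Thus $x$ is a primitive class in $\Img\rho$ which is orthogonal to $\Img\rho$
for the canonical pairing, and $x=0$ by hypothesis. Exchanging $\rho$ and
$\gamma$, we see that $A_i'$ has no nonzero primitive element either. Then
$A_i=B_i$ by (1.3), $G_i=0$ by (2.2), and $N^i$ is bijective by (2.1.3). This
proves (0.2).

\num{2.4.~Modified pairing.}
Let $Y$ be a smooth projective $k$-variety of pure dimension $e$ with an
ample class $L$. By the hard Lefschetz theorem [2], we can define an
involution $*$ of $H^\bullet(Y_{\ok},\bQ_l)$ by
\[
*(L^ax)=(-1)^{s(s+1)/2}L^{e-s-a}x
\qquad(x\text{ primitive of degree }s,\ \ 0\le a\le e-s).
\]
The modified pairing on $H^m(Y_{\ok},\bQ_l)$ is $(x,y)=\langle x,*y\rangle$.
It is nondegenerate and $(-1)^m$-symmetric. The particular choice of signs
will matter only in Sect.~3.

\num{2.5.~Proof of (0.3).}
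If $x\in A_i^{-j}$ is primitive, then $*x=\pm L^jx$, and (2.3.1) shows that
$x$ is orthogonal to $\Img\rho$ for both the canonical and the modified
pairing. So each of (b), (c) implies (a), and we may assume (a).

We prove $G_i=0$ by decreasing induction on $i>0$. For $i>n$ we have $M_i=0$.
Suppose $G_{i+1}=0$, so that $N^{i+1}:H_{i+1}\to H_{-i-1}$ is surjective by
(2.1.3). We claim that the surjection of (2.2) is then bijective. Indeed, let
$x\in A_i$ be of the form $\partial_{i+1}m$. Since $x\in C_i$, we have
$\partial_{-i-1}m=0$, so $m$ defines a class in $H_{-i-1}$. By the
surjectivity and (2.2.1) for $i+1$, we can write $m=z+\rho c$ with
$z\in\Ker\partial_{i+1}$ and $c\in C_i$. Then
$x=\gamma\rho c=-\rho\gamma c\in B_i$, as claimed. In particular
$q_i(j)=\dim G_i^j$.

The hard Lefschetz theorem for $X_{\oK}$ gives Galois equivariant
isomorphisms $L^j:H^{n-j}\to H^{n+j}(j)$ for $j>0$. They preserve weights and
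commute with $N$, so they induce isomorphisms $G_i^{-j}\to G_i^j$ by (2.1.2).
Hence $q_i(j)=q_i(-j)$. Now (a) and (1.2) give $A_i=B_i$, and $G_i=0$. In
view of (2.1.3), this proves (0.3).

\head{3. Standard Conjectures}
We check condition (c) of (0.3), using the standard conjecture of Hodge type
through the same trace inequality as in [10].

\num{3.1.}
Let $Y$, $Z$ be as in (2.4). Denote by $\cA(Y,Z)$ the $\bQ$-vector space of
the degree preserving maps
$H^\bullet(Y_{\ok},\bQ_l)\to H^\bullet(Z_{\ok},\bQ_l)$ induced by
$\bQ$-cycles of codimension $\dim Y$ on $Y\times_kZ$. The adjoint of such a
map $u$ for the modified pairings is $u^\dagger=*\circ{}^tu\circ*$, and we
have $u^{\dagger\dagger}=u$ and $(uv)^\dagger=v^\dagger u^\dagger$.

We use the following classical facts from Kleiman [7]. The standard
conjecture of Lefschetz type for $Y$ is equivalent to the algebraicity of
$*$, and implies that the elements of $\cA(Y,Y)$ have rational trace on each
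cohomology group. If it holds for $Y$ and $Z$, then
$u^\dagger\in\cA(Z,Y)$ for $u\in\cA(Y,Z)$. If in addition the standard
conjecture of Hodge type holds for $Y\times_kY$ with the class
$L\otimes1+1\otimes L$, then by [7, Theorem~3.11]
\[
\Tr(v^\dagger v)>0\quad\text{for every nonzero }v\in\cA(Y,Y).
\tag{3.1.1}
\]

\num{3.2.~Proposition.}
{\it Assume the standard conjecture of Lefschetz type for $Y$ and $Z$, and
that of Hodge type for $Y\times_kY$ and $Z\times_kZ$. Assume also that
numerically trivial cycles on $Y\times_kZ$ are homologically trivial. Then the
modified pairing is nondegenerate on $\Img u$ for every $u\in\cA(Y,Z)$.}

\pf
We first show that
\[
v\in\cA(Y,Z)\ \text{ and }\ v^\dagger v=0\quad\text{imply}\quad v=0.
\tag{3.2.1}
\]
For any $w\in\cA(Z,Y)$ we have $(vw)^\dagger(vw)=0$, so $vw=0$ by (3.1.1) for
$Z$. By the Lefschetz trace formula, the intersection number of $v$ and
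${}^tw$ is the alternating sum of the traces of $vw$, and therefore vanishes.
So $v$ is numerically trivial, and $v=0$.

Now put $T=u^\dagger u\in\cA(Y,Y)$. The powers of $T$ have rational traces,
so its characteristic polynomial has rational coefficients and $\bQ[T]$ is
finite dimensional. The elements of $\bQ[T]$ are self-adjoint, so by (3.1.1)
no nonzero one has square zero. Thus $\bQ[T]$ is a product of fields, and
there is $h\in\bQ[T]$ with $T(1-hT)=0$. For $v=u(1-hT)$ we get
$v^\dagger v=T(1-hT)^2=0$, and hence $u=uhT$ by (3.2.1).

If $ux$ is orthogonal to $\Img u$, then $(y,Tx)=(uy,ux)=0$ for all $y$. So
$Tx=0$, and $ux=uhTx=0$.

\num{3.3.~Proof of (0.4).}
The morphism $\rho$ is a signed sum of pull-backs by closed immersions, and
so belongs to $\cA(Y^{(i)},Y^{(i+1)})$. By (3.2), condition (c) of (0.3) is
satisfied. This proves (0.4).

\head{References}
\begin{list}{}{\setlength{\leftmargin}{2.4em}\setlength{\labelwidth}{2em}\setlength{\itemsep}{0pt}}
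\item[{[1]}] P. Deligne, Th\'eorie de Hodge I, Actes Congr\`es Intern. Math.,
1970, vol. 1, 425--430.

\item[{[2]}] P. Deligne, La conjecture de Weil II, Publ. Math. IHES 52
(1980), 137--252.

\item[{[3]}] F. Guill\'en and V. Navarro Aznar, Sur le th\'eor\`eme local des
cycles invariants, Duke Math. J. 61 (1990), 133--155.

\item[{[4]}] L. Illusie, Autour du th\'eor\`eme de monodromie locale,
Ast\'erisque 223 (1994), 9--57.

\item[{[5]}] T. Ito, Weight-monodromy conjecture for certain threefolds in
mixed characteristic, Int. Math. Res. Not. (2004), no. 2, 69--87.

\item[{[6]}] T. Ito, Weight-monodromy conjecture for $p$-adically uniformized
varieties, Invent. Math. 159 (2005), 607--656.

\item[{[7]}] S. Kleiman, Algebraic cycles and the Weil conjectures, in Dix
expos\'es sur la cohomologie des sch\'emas, North-Holland, Amsterdam, 1968,
pp. 359--386.

\item[{[8]}] M. Rapoport and T. Zink, \"Uber die lokale Zetafunktion von
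Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in
ungleicher Charakteristik, Invent. Math. 68 (1982), 21--101.

\item[{[9]}] M. Saito, Modules de Hodge polarisables, Publ. RIMS, Kyoto Univ.
24 (1988), 849--995.

\item[{[10]}] M. Saito, Monodromy filtration and positivity,
arXiv:math/0006162 (version of Sept. 22, 2003).

\item[{[11]}] T. Saito, Weight spectral sequences and independence of $\ell$,
J. Inst. Math. Jussieu 2 (2003), 583--634.

\item[{[12]}] P. Scholze, Perfectoid spaces, Publ. Math. IHES 116 (2012),
245--313.

\item[{[13]}] J.H.M. Steenbrink, Limits of Hodge structures, Invent. Math. 31
(1975/76), 229--257.
\end{list}

\end{document}
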